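# A short proof of the discontinuity bound for $d^\alpha$-seeding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcan, Dick and White proved that, for fixed random input, the output of $d^\alpha$-seeding changes an expected $O(nk\log n\log(b/a))$ times as $\alpha$ runs over $[a,b]$. They proved a companion bound for $a=0$. We derive both bounds, with explicit constants, from Jensen's inequality and a union bound. The same argument bounds the expected number of changes on all of $[0,\infty]$ by $kn^5$. This removes the parameter range and the aspect ratio from their sample complexity theorem.

## 1. Setting and results

### The algorithm

Let $(V,d)$ be a metric space with $n\ge2$ points, and let $1\le k\le n$. Let $R$ be the ratio of the largest distance to the smallest nonzero distance.

In *$d^\alpha$-seeding*, the first of $k$ centers is uniform in $V$. Each later center is drawn with probability proportional to the $\alpha$-th power of its distance from the centers already chosen. The case $\alpha=2$ is the $k$-means++ seeding of Arthur and Vassilvitskii [1].

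We use the implementation of Balcan, Dick and White [3]. Given the sequence $C$ of centers chosen so far, call a point a *candidate* if it is at positive distance from $C$. List the candidates as $v_1,\dots,v_r$ by decreasing distance from $C$, breaking ties by a fixed order. Put $x_j=d(v_j,C)/d(v_1,C)$, so that
$$1=x_1\ge x_2\ge\dots\ge x_r\ge 1/R .$$
If $C$ is empty, all points are candidates and all $x_j=1$. Define
$$S(\alpha)=\sum_{j=1}^r x_j^\alpha,\qquad F_i(\alpha)=\frac{1}{S(\alpha)}\sum_{j=1}^i x_j^\alpha\qquad(0\le i\le r).$$
We call the functions $F_i$ the *walls* of $C$. They partition $[0,1)$ into the intervals
$$I_\alpha(v_i\mid C)=[F_{i-1}(\alpha),F_i(\alpha)).$$

The algorithm draws $Z=(z_1,\dots,z_k)$ uniformly from $[0,1)^k$. In round $t$ it picks the candidate $c_t$ whose interval contains $z_t$. Its output is the sequence $(c_1,\dots,c_k)$.

Keep $Z$ fixed, and let $N(a,b)$ be the number of times the output changes as $\alpha$ runs over $[a,b]$. Precisely, $N(a,b)+1$ is the number of maximal subintervals of $[a,b]$ on which the output is constant. The output has at most $N(a,b)$ discontinuities as a function on $[a,b]$.

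### Previous work

The main structural theorem of Balcan, Dick and White [3, Theorem 4] says that the expected number of discontinuities is

1. $O(nk\log n\,\log(b/a))$ on $[a,b]$, for $a>0$;
2. $O(nk\log n\,\log(b\log R))$ on $[0,b]$.

As usual, the factor $\log(b\log R)$ is read as at least $1$. From these bounds they deduce sample complexity bounds for learning the parameters of Lloyd's method [3, Theorem 6]. The result is surveyed in [2] and applied to online learning in [4]. I know of no proof other than the original.

That proof has four parts:

- The walls are shown to be monotone.
- Their derivatives are bounded by $\min\{\ln R,\,2\ln n/\alpha\}$, using the quotient rule and a two-case estimate of a double sum.
- The algorithm's execution tree is followed round by round. For each node and each interval that may contain $z_t$, two events are distinguished. The probabilities and the numbers of walls crossed are then estimated separately.
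- For the second bound, three different estimates are summed over three ranges of $\alpha$.

### What is new

The main contribution is a short proof of the following form of their theorem. Write $\ln^+y=\ln\max\{1,y\}$.

**Theorem 1.** *For $0\le a<b<\infty$,*
$$\mathbb E\,N(a,b)\le nk\int_a^b\min\Big\{\ln R,\ \frac{\ln n}{\alpha}\Big\}\,d\alpha .$$
*In particular:*

1. $\mathbb E\,N(a,b)\le nk\ln n\,\ln(b/a)$ *if $a>0$;*
2. $\mathbb E\,N(0,b)\le nk\big(1+\ln n\,\ln^+(b\ln R)\big)$.

The new idea is to count outputs by volume. The vectors $Z$ that produce a given output form a box, and these boxes tile the unit cube. If no wall moves by more than $\eta$, each box stays inside a slightly larger fixed box. There can be exponentially many of these larger boxes, but their total volume is at most $(1+n\eta)^k$.

This replaces the entire analysis of the execution tree. From [3] we keep the observation that walls move monotonically and slowly, which we prove without derivatives or cases. Section 2 is the whole proof, and it uses no result of [3].

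Sections 3 and 4 give two strengthenings: a polynomial bound on all of $[0,\infty]$, and a sample complexity bound that does not depend on $a$, $b$ or $R$.

## 2. Proof of Theorem 1

**Lemma 2 (walls move slowly to the right).** *For every wall $F_i$ and all $0\le u<w<\infty$,*
$$0\le F_i(w)-F_i(u)\le (w-u)\min\Big\{\ln R,\ \frac{\ln n}{w}\Big\}.$$

*Proof.* Since $F_0=0$, assume $i\ge1$. In
$$\frac1{F_i(\alpha)}-1=\frac{\sum_{j>i}(x_j/x_i)^\alpha}{\sum_{j\le i}(x_j/x_i)^\alpha},$$
the numerator is nonincreasing in $\alpha$ and the denominator is nondecreasing. So $F_i$ is nondecreasing.

Since $x_j^u\ge x_j^w$ for all $j$, we have $S(u)\ge S(w)$ and $F_i(u)\ge F_i(w)\,S(w)/S(u)$. Hence
$$F_i(w)-F_i(u)\le 1-\frac{S(w)}{S(u)}\le\ln\frac{S(u)}{S(w)}. \tag{1}$$
Jensen's inequality for the concave function $y\mapsto y^{u/w}$ gives $S(u)/r\le (S(w)/r)^{u/w}$. Equivalently,
$$\ln\frac{S(u)}{S(w)}\le\frac{w-u}{w}\,\ln\frac r{S(w)} .$$
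Finally, $r/S(w)\le\min\{R^w,n\}$, because every $x_j\ge1/R$ and $x_1=1$. ∎

**Lemma 3 (counting by volume).** *Let $\Phi:[a,b]\to\mathbb R$ be continuous. Suppose that every wall $F$ of every $C$ satisfies*
$$0\le F(w)-F(u)\le\Phi(w)-\Phi(u)\qquad(a\le u\le w\le b).$$
*Then $\mathbb E\,N(a,b)\le nkL$, where $L=\Phi(b)-\Phi(a)$.*

*Proof.* Let $c=(c_1,\dots,c_k)$ range over the sequences in which each $c_t$ is a candidate for $c_{<t}=(c_1,\dots,c_{t-1})$. The output at $\alpha$ is $c$ exactly when $Z$ lies in the box
$$B_c(\alpha)=\prod_{t=1}^k I_\alpha(c_t\mid c_{<t}).$$
The walls are monotone, so for fixed $Z$ and $c$ this happens on an interval of values of $\alpha$. Therefore $1+N(u,w)$ is the number of distinct outputs on $[u,w]$.

Put $\eta=\Phi(w)-\Phi(u)$. For $\alpha\in[u,w]$,
$$[F_{i-1}(\alpha),F_i(\alpha))\subseteq[F_{i-1}(u),F_i(u)+\eta).$$
So $c$ can be an output on $[u,w]$ only if $Z$ lies in the box obtained from $B_c(u)$ by extending each side to the right by $\eta$. Adding the volumes of these boxes gives
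$$1+\mathbb E\,N(u,w)\ \le\ \sum_c\ \prod_{t=1}^k\big(|I_u(c_t\mid c_{<t})|+\eta\big)\ \le\ (1+n\eta)^k .$$
For the last inequality, sum over $c_k$, then over $c_{k-1}$, and so on. Each sum runs over at most $n$ intervals of total length $1$.

Now cut $[a,b]$ into $M$ pieces, on each of which $\Phi$ increases by $L/M$. The numbers of changes add, so
$$\mathbb E\,N(a,b)\le M\big((1+nL/M)^k-1\big).$$
The right side tends to $nkL$ as $M\to\infty$. ∎

*Proof of Theorem 1.* The function $s(\alpha)=\min\{\ln R,\ln n/\alpha\}$ is nonincreasing, so $(w-u)s(w)\le\int_u^w s$. By Lemma 2, we may apply Lemma 3 with $\Phi(\alpha)=\int_0^\alpha s$. This gives the integral bound.

For statement 1, use $s\le\ln n/\alpha$. For statement 2, use $s\le\ln R$ up to $\alpha=1/\ln R$, and $s\le\ln n/\alpha$ after that. ∎

**Remarks.**

- Lemma 3 does not use the formula for the walls. Taking $\Phi(\alpha)=D\alpha$ gives the bound $nkD(b-a)$ for any seeding rule whose walls are nondecreasing and $D$-Lipschitz. This is the generalization in [3, Theorem 10], which has a separate proof there.
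- The proof is unchanged if $V$ contains coincident points, provided it has at least $k$ distinct ones.
- One could allow a center to be picked again at $\alpha=0$, by setting $0^0=1$. This adds at most one discontinuity, at $0$.

## 3. The whole parameter range

Define $x^\infty=\lim_{\alpha\to\infty}x^\alpha$ for $0<x\le1$. The walls are then continuous on $[0,\infty]$, and $\alpha=\infty$ is farthest-first traversal with random tie-breaking. Monotonicity and (1) extend to $w=\infty$ by continuity. Lemma 3 holds for $b=\infty$ with the same proof.

The bound in [3] for the whole range is the worst-case bound $O(\min\{n^{k+3},n^22^n\})$. In expectation, a polynomial bound follows from a different choice of $\Phi$.

**Theorem 4.** *For every instance, $\mathbb E\,N(0,\infty)\le kn^5$.*

*Proof.* Let
$$\Phi(\alpha)=-\sum\Big(\frac{d(p,q)}{d(p',q')}\Big)^\alpha,$$
where the sum is over all $(p,q,p',q')\in V^4$ with $0<d(p,q)\le d(p',q')$. Each power is nonincreasing in $\alpha$ and lies in $[0,1]$. Hence $\Phi(\infty)-\Phi(0)\le n^4$.

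The walls of the empty sequence do not move. For any other $C$, each $x_j$ is the ratio of a quadruple with $p=v_j$, and these quadruples are distinct. By (1) and $S(u)\ge1$,
$$F_i(w)-F_i(u)\le S(u)-S(w)=\sum_j(x_j^u-x_j^w)\le\Phi(w)-\Phi(u).$$
Apply Lemma 3. ∎

## 4. Sample complexity

The algorithm $(\alpha,\beta)$-Lloyds++ of [3] follows the seeding with at most $T\ge1$ Lloyd steps. A step forms the Voronoi cells of the current centers. For each cell $K$, it then picks as the new center a point $p\in V$ minimizing $\sum_{v\in K}d(p,v)^\beta$. For $\beta=\infty$ it minimizes the largest distance. Ties are broken by a fixed order.

For an instance $\mathcal V$ and $X=(\mathcal V,Z)$, let $f_{\alpha,\beta}(X)\in[0,H]$ be the loss. It may be any Borel function of the instance and the final output.

**Theorem 5.** *There is an absolute constant $\kappa$ with the following property. Let $\mathcal D$ be a distribution over instances with $k$ clusters and at most $n$ points, and let $\varepsilon>0$ and $0<\delta<1$. Draw $X_1,\dots,X_m$ independently from $\mathcal D\times\mathrm{Uniform}([0,1)^k)$, where*
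$$m\ge \kappa\,(H/\varepsilon)^2\big(\min\{T,k\}\ln n+\ln(1/\delta)\big).$$
*Then with probability at least $1-\delta$,*
$$\Big|\frac1m\sum_{i=1}^m f_{\alpha,\beta}(X_i)-\mathbb E f_{\alpha,\beta}\Big|<\varepsilon\qquad\text{for all }(\alpha,\beta)\in[0,\infty]\times[1,\infty].$$

This contains both statements of [3, Theorem 6]. They restrict $\alpha$ to $[a,b]$ or $[0,b]$, and have an additional term $\log\log(b/a)$ or $\log\log(b\log R)$ inside the parentheses.

The dependence on $\beta$ is handled by the root-counting argument of [3, Theorem 5], which we include for completeness.

**Lemma 6.** *Fix an instance and the initial centers. One can remove at most $\min\{n^{3T},n^{k+3}\}$ values of $\beta$ from $(1,\infty)$ so that the final output is constant on each remaining interval.*

*Proof.* Given the current centers, one step is determined by the signs of the functions
$$\beta\mapsto\sum_{v\in K}\big(d(p,v)^\beta-d(q,v)^\beta\big),$$
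where $K$ is a cell and $\{p,q\}\subseteq V$.

A linear combination of $\ell$ real exponentials either vanishes identically or has fewer than $\ell$ real zeros. To see this, divide by one exponential, differentiate, and use Rolle's theorem and induction. So the functions above that do not vanish identically have at most $\binom n2\cdot2n<n^3$ zeros in total.

There are at most $n^k$ sets of centers, which gives the bound $n^{k+3}$. Also, each step splits an interval on which the earlier steps are constant into at most $n^3$ intervals. This gives the bound $n^{3T}$. ∎

To pass from counting to uniform convergence, we use a textbook inequality in place of the Rademacher bound used in [3]. Let $\mathcal F$ be a class of $[0,1]$-valued functions. A *$\gamma$-bracket* is a pair of functions $g\le h$ with $\mathbb E(h-g)^2\le\gamma^2$. Let $\mathcal N(\gamma)$ be the least number of $\gamma$-brackets such that each $f\in\mathcal F$ satisfies $g\le f\le h$ for one of them. Then, with probability at least $1-\delta$,
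$$\sup_{f\in\mathcal F}\Big|\frac1m\sum_{i=1}^m f(X_i)-\mathbb Ef\Big|\le\frac{\kappa_0}{\sqrt m}\int_0^1\sqrt{1+\ln\mathcal N(\gamma)}\,d\gamma+\sqrt{\frac{\ln(1/\delta)}{2m}}, \tag{2}$$
where $\kappa_0$ is an absolute constant. The first term bounds the expectation of the left side [6, Theorem 2.14.2]. The second comes from the bounded differences inequality [5].

*Proof of Theorem 5.* Rescale so that $H=1$. Let $A_X$ be the set of discontinuities of the seeding in $\alpha$. Let $A'_X$ be the union, over all outputs of the seeding, of the sets of values of $\beta$ removed in Lemma 6. By Theorem 4, both sets have expected size at most
$$Q=(kn^5+1)\min\{n^{3T},n^{k+3}\}.$$

Fix $0<\gamma\le1$. The measure $J\mapsto\mathbb E|A_X\cap J|$ on $[0,\infty]$ has total mass at most $Q$. Cut $[0,\infty]$ at its endpoints and wherever the cumulative mass first reaches or passes a positive multiple of $\gamma^2/2$. This partitions it into at most $4Q/\gamma^2+3\le7Q/\gamma^2$ pieces. Each piece is a single point or an open interval of mass at most $\gamma^2/2$. Partition $[1,\infty]$ in the same way, using $A'_X$.

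Consider the product of an $\alpha$-piece and a $\beta$-piece. On it, $f_{\alpha,\beta}(X)$ is constant unless one of the two pieces is an open interval meeting the corresponding set $A_X$ or $A'_X$. That event has probability at most $\gamma^2$. So the infimum and supremum of $f_{\alpha,\beta}$ over the product form a $\gamma$-bracket.

Hence $\mathcal N(\gamma)\le(7Q/\gamma^2)^2$, and the integral in (2) is $O(\sqrt{\ln Q})$. Since $k\le n$, we have $\ln Q=O(\min\{T,k\}\ln n)$. The theorem follows from (2). ∎

## References

[1] D. Arthur and S. Vassilvitskii. k-means++: The advantages of careful seeding. *SODA*, 1027–1035, 2007.

[2] M.-F. Balcan. Data-driven algorithm design. Chapter 29 of *Beyond the Worst-Case Analysis of Algorithms* (T. Roughgarden, ed.), Cambridge University Press, 2020. arXiv:2011.07177.

[3] M.-F. Balcan, T. Dick and C. White. Data-driven clustering via parameterized Lloyd's families. *NeurIPS*, 2018. Theorem numbers refer to the full version, arXiv:1809.06987.

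[4] M.-F. Balcan, M. Khodak, D. Sharma and A. Talwalkar. Learning-to-learn non-convex piecewise-Lipschitz functions. arXiv:2108.08770, 2021.

[5] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 148–188, Cambridge University Press, 1989.

[6] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
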